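\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\A}{\mathcal{A}_{\epsilon,n}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tp}{top}

\title{A short proof that competitive erosion forms an interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In competitive erosion, blue and red random walkers take turns converting the first site of the other color that they meet. Ganguly, Levine, Peres and Propp proved that on the cylinder graph the stationary coloring has a nearly flat interface, except with exponentially small probability. We give a short, self-contained proof of their theorem. At stationarity the two colors make conversions above any given row at equal rates, and this forces those rates to decay geometrically with the height.
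\end{abstract}

\section{A Stationary Interface}

Competitive erosion is a Markov chain on the two-colorings of a graph, invented by Propp. We consider it on the cylinder
\[
\Cyl_n=(\Z/n\Z)\times\{0,1,\dots,n\},\qquad n\ge2 .
\]
The state at time $t$ is the set $S(t)$ of blue sites, which has a fixed size $k$. The other sites are red. In each round a blue walker leaves a uniform site of the bottom row and performs simple random walk until it finds a red site $X_t$, which turns blue. A red walker then leaves a uniform site of the top row and walks until it finds a blue site $Y_t$, which turns red. Thus
\begin{equation}\label{step}
S(t+\half)=S(t)\cup\{X_t\},\qquad S(t+1)=S(t+\half)\setminus\{Y_t\}.
\end{equation}

Let $0<\alpha<1$ and suppose that $|k-\alpha n^2|\le n$. This allows both $k=\lfloor\alpha n^2\rfloor$ and $k=\lfloor\alpha n(n+1)\rfloor$. Write $y(v)$ for the height of a site $v$. The states whose interface lies within $\e n$ of height $\alpha n$ form the set
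\[
\A=\bigl\{S:\ |S|=k,\ \ \{y\le(\alpha-\e)n\}\subset S\subset\{y\le(\alpha+\e)n\}\bigr\}.
\]
Our purpose is to give a simple proof of the main theorem of Ganguly, Levine, Peres and Propp \cite[Theorem 1]{GLPP}.

\begin{theorem}\label{main}
For every $\e>0$ there are positive constants $d$ and $N$, depending only on $\e$, such that for $n\ge N$ the stationary distribution $\pi_n$ of the chain satisfies
\[
\pi_n(\A)\ge1-e^{-dn}.
\]
\end{theorem}

The condition $n\ge N$ is needed only because $\A$ can be empty when $n$ is small; see Remark~\ref{smalln}. The same estimates show that the interface appears after $O(n^2)$ rounds. The next statement contains the hitting time bound of \cite[Theorem 2]{GLPP}.

\begin{theorem}\label{fast}
For every $\e>0$ there are positive constants $c$, $D$ and $N$, depending only on $\e$, such that for $n\ge N$, every initial state and every integer $t\ge Dn^2$,
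\[
\PP\bigl(S(t)\notin\A\bigr)\le e^{-cn}.
\]
\end{theorem}

\subsection{Comparison with earlier work}

The proof in \cite{GLPP} has two stages. The first shows that few sites have the wrong color. It uses the sum of the heights of the red sites as a Lyapunov function, and bounds its drift by constructing electrical flows adapted to the shape of the interface. The second stage removes the remaining sites of the wrong color by comparison with internal diffusion limited aggregation (IDLA), for which a shape theorem with partly filled initial conditions is proved. Hitting time estimates then turn these facts into a bound on $\pi_n$. Ganguly and Peres \cite{GP} use the same two stages for smooth planar domains. We know of no other proof of Theorem~\ref{main}.

The proof below has one stage, and uses no electrical networks, IDLA theorems or concentration inequalities. It does borrow two ideas. Bounding the chance that a walker passes a level by the occupied fraction of that level, and iterating over levels, is the method of the IDLA outer bound of Lawler, Bramson and Griffeath \cite{LBG}. Versions for the cylinder appear in \cite[Appendix A]{GLPP} and \cite{LS}. Equating the exit distributions of the two walkers is the starting point of the level set heuristic in \cite[Section 1.3]{GLPP}. What we add is that the first idea, applied to both colors and sharpened by looking at one more row, combines with the second to give a closed recursion.

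\subsection{Idea of the proof}

Each walker first enters any given row at a uniform site. Suppose a fraction $\rho$ of row $a$ is blue. The red walker then stops at height $a$ or above with probability \emph{at least} $\rho$, while the blue walker gets above height $a$ with probability \emph{at most} $\rho$.

If $a$ is well above $\alpha n$, the second bound improves to $(1-\delta)\rho$. The reason is that there are only $k$ blue sites, so some row far below $a$ has a positive fraction of red sites, and the blue walker has to cross that row as well.

At stationarity both walkers have the same probability $p_a$ of stopping at height $a$ or above. Hence
\[
p_{a+1}\le(1-\delta)\,\E\rho\le(1-\delta)\,p_a ,
\]
and iterating over order $\e n$ rows gives the exponential bound.

\section{Basic properties of the dynamics}

\subsection{Formal definition and notation}

A step of simple random walk on $\Cyl_n$ is made in one of the four coordinate directions, chosen uniformly. If the step would leave the cylinder, the walk stays where it is. All walks are independent, and a walk may convert its starting site. We let each walk run forever, although it converts only one site. The chain \eqref{step} is defined for every $0\le k<n(n+1)$.

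Let $L_a=\{y=a\}$ denote row $a$. For a set $S$ of sites put
\[
\rho_a(S)=\frac{|S\cap L_a|}{n},\qquad
N_a(S)=|S\cap\{y\ge a\}|,\qquad
\tp(S)=\max_{v\in S}y(v),
\]
with $\tp(\emptyset)=-1$. For the first round we abbreviate $S=S(0)$, $S'=S(\half)$, $X=X_0$ and $Y=Y_0$. By \eqref{step},
\begin{equation}\label{flux}
N_a(S(1))-N_a(S)=\mathbf 1\{y(X)\ge a\}-\mathbf 1\{y(Y)\ge a\}.
\end{equation}

\subsection{Uniqueness and symmetry}

The stationary distribution is unique, by the following argument from \cite[Lemma 1]{GLPP}. Order the sites by height, breaking ties in a fixed way, and let $S_*$ consist of the first $k$ sites. If $S\ne S_*$, then the first red site lies in $S_*$ and the last blue site does not. With positive probability the blue walker goes straight up to the former and the red walker goes straight down to the latter. This reduces $|S\setminus S_*|$ by one. So $S_*$ can be reached from every state, which gives uniqueness and $\pi_n(S_*)>0$.

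\begin{remark}\label{smalln}
If $\A$ is nonempty then it contains $S_*$. After decreasing $d$, the bound of Theorem~\ref{main} therefore holds for every $n$ for which $\A$ is nonempty.
\end{remark}

Next let $\phi(x,y)=(x,n-y)$, and define the \emph{mirror chain} by
\begin{equation}\label{mirror}
\widetilde S(t)=\phi\bigl(\Cyl_n\setminus S(t+\half)\bigr),\qquad t=0,\half,1,\dots
\end{equation}
The reflected red walkers start at the bottom and add sites to $\widetilde S$. The reflected blue walkers start at the top and remove sites from it. So $\widetilde S$ is again competitive erosion, with $\tilde k=n(n+1)-k-1$ in place of $k$, and it is stationary if the original chain is. It will therefore be enough to control the highest blue site, for every value of $k$.

\subsection{Organization of the proofs}

Section~\ref{s.estimate} proves two inequalities for a single round, and Section~\ref{s.proofs} deduces both theorems from them. One routine random walk estimate is proved in Appendix~\ref{s.walk}.

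\section{The main estimate}\label{s.estimate}

The random walk estimate is the following Harnack-type bound.

\begin{lemma}\label{walk}
Let $0\le b<a\le n$. Simple random walk started at any site of $L_b$ first enters $L_a$ at any prescribed site with probability at least $\kappa_{a,b}/n$, where
\[
\kappa_{a,b}=\frac{a-b}{2n}\,e^{-n^2/a^2}.
\]
\end{lemma}

Fix $0<\gamma<1$, let $k$ be arbitrary, and set
\[
\delta=\half\gamma^2e^{-1/\gamma^2},\qquad a_0=\lceil k/n+2\gamma n\rceil .
\]

\begin{proposition}\label{key}
For every initial state $S$ of size $k$,
\begin{align}
\PP\bigl(y(Y)\ge a\mid S'\bigr)&\ \ge\ \rho_a(S')\ \ge\ \rho_a(S) &&\text{for }0\le a\le n,\label{red}\\
\PP\bigl(y(X)\ge a+1\bigr)&\ \le\ (1-\delta)\,\rho_a(S) &&\text{for }a_0\le a\le n.\label{blue}
\end{align}
\end{proposition}

\begin{proof}
By rotation invariance, the site at which either walk first enters a given row is uniform on that row. If the red walk first enters $L_a$ at a site of $S'$, then it has found $Y$ by that time, and so $y(Y)\ge a$. Since $S\subset S'$, this proves \eqref{red}.

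Now let $Z_j$ be the site at which the blue walk first enters $L_j$, and let $b<a$. If $y(X)\ge a+1$, then the walk visits $Z_b$ and $Z_a$ before $X$, so both of these sites are blue. By the strong Markov property at the first visit to $L_b$ and Lemma~\ref{walk},
\begin{align}
\PP\bigl(y(X)\ge a+1\bigr)
&\le\PP(Z_a\in S)-\PP(Z_b\notin S,\ Z_a\in S)\notag\\
&\le\rho_a(S)-\bigl(1-\rho_b(S)\bigr)\,\kappa_{a,b}\,\rho_a(S).\label{tworows}
\end{align}

It remains to choose $b$. Since $a\ge a_0$, the rows of height at most $a-\gamma n$ contain at least $n(a-\gamma n)\ge k+\gamma n^2$ sites, and so at least $\gamma n^2$ red sites. There are at most $n$ such rows, so one of them, $L_b$, has $1-\rho_b(S)\ge\gamma$. As $a\ge a-b\ge\gamma n$, we also have $\kappa_{a,b}\ge\half\gamma e^{-1/\gamma^2}$. Substituting in \eqref{tworows} gives \eqref{blue}.
\end{proof}

\section{Proof of the main result}\label{s.proofs}

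We may assume that $\e<1$. Take $\gamma=\e/4$ and $n\ge3/\gamma$. Because $|k/n-\alpha n|\le1$, a state belongs to $\A$ as soon as
\begin{equation}\label{goal}
\text{all blue sites have } y<\frac kn+3\gamma n
\quad\text{and all red sites have } y>\frac kn-3\gamma n-2 .
\end{equation}
Note also that an integer which is at least $k/n+3\gamma n$ is at least $a_0+\lfloor\gamma n\rfloor$.

\subsection{Proof of Theorem \ref{main}}

Let $S$ have the stationary distribution. The left side of \eqref{flux} then has mean zero, so we may define
\[
p_a:=\PP\bigl(y(X)\ge a\bigr)=\PP\bigl(y(Y)\ge a\bigr).
\]
Averaging \eqref{blue} and \eqref{red} over $S$ gives
\[
p_{a+1}\ \le\ (1-\delta)\,\E\rho_a(S)\ \le\ (1-\delta)\,p_a\qquad(a_0\le a\le n).
\]
Since $p_a=0$ for $a>n$, it follows that $p_{a_0+m}\le(1-\delta)^m$ for every integer $m\ge0$.

If $\tp(S')\ge a\ge 0$, then \eqref{red}, applied to the highest row that meets $S'$, gives $\PP(y(Y)\ge a\mid S')\ge1/n$. Hence $\PP(\tp(S')\ge a)\le np_a$, and so
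\begin{equation}\label{tail}
\PP\bigl(\tp(S')\ge a_0+m\bigr)\le n(1-\delta)^m .
\end{equation}
Taking $m=\lfloor\gamma n\rfloor$, we get
\[
\PP\bigl(\tp(S(\half))\ge k/n+3\gamma n\bigr)\le n(1-\delta)^{\gamma n-1}.
\]

This bound holds for every $k$, so it holds for the mirror chain with $\tilde k$ in place of $k$. The blue sites of $S(1)$ lie in $S(\half)$. Its red sites form the set $\phi(\widetilde S(\half))$, and $\tilde k/n\le n+1-k/n$. So outside an event of probability $2n(1-\delta)^{\gamma n-1}$, the blue sites of $S(1)$ have $y<k/n+3\gamma n$ and its red sites have $y>k/n-3\gamma n-1$. Since $S(1)$ has law $\pi_n$, \eqref{goal} yields
\[
1-\pi_n(\A)\le2n(1-\delta)^{\gamma n-1}.
\]
For large $n$ this is at most $e^{-dn}$ with $d=\gamma\delta/2$. \qed

\subsection{Proof of Theorem \ref{fast}}

Away from stationarity we add up the same inequalities with geometric weights. Let $\theta=1+\delta/2$ and
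\[
\Phi(S)=\sum_{a_0<a\le n}\theta^{a-a_0}N_a(S),\qquad
R(S)=\sum_{a_0<a\le n}\theta^{a-a_0}\rho_a(S).
\]
Writing $N_a=n\sum_{j\ge a}\rho_j$ and summing a geometric series shows that
\begin{equation}\label{compare}
\Phi\le\frac{n\theta}{\theta-1}\,R\le\frac{3n}{\delta}\,R\le\frac{3n^2}{\delta}\,e^{\delta n/2}.
\end{equation}
Start the chain from a fixed state $S$. For $a_0<a\le n$, Proposition~\ref{key} bounds the mean of \eqref{flux} by $(1-\delta)\rho_{a-1}(S)-\rho_a(S)$. Multiply by $\theta^{a-a_0}$ and sum over $a$. Using $\theta(1-\delta)\le1-\delta/2$ and then \eqref{compare}, we obtain
\[
\E\Phi(S(1))-\Phi(S)\ \le\ \theta(1-\delta)\bigl(1+R(S)\bigr)-R(S)\ \le\ 1-\frac\delta2R(S)\ \le\ 1-\frac{\delta^2}{6n}\Phi(S).
\]
By iteration, for every integer $t\ge3n^2/\delta$,
\[
\E\Phi(S(t))\le e^{-\delta^2t/(6n)}\,\Phi(S)+\frac{6n}{\delta^2}\le\frac{9n^2}{\delta^2}.
\]
A blue site of height at least $a_0+\lfloor\gamma n\rfloor$ forces $\Phi\ge\theta^{\gamma n-1}$. Markov's inequality therefore gives
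\[
\PP\bigl(\tp(S(t))\ge k/n+3\gamma n\bigr)\le9n^2\delta^{-2}\theta^{1-\gamma n}.
\]

This holds for every $k$ and every initial state, so we may apply it to $S(t+1)$ and to $\widetilde S(t)$. The red sites of $S(t+1)$ form the set $\phi(\widetilde S(t+\half))$. Moreover $\tp(\widetilde S(t+\half))\le\tp(\widetilde S(t))+1$, because the site added to $\widetilde S(t)$ is adjacent to that set or lies in the bottom row. Hence $S(t+1)$ satisfies \eqref{goal} outside an event of probability $18n^2\delta^{-2}\theta^{1-\gamma n}$. The theorem follows with $D=4/\delta$ and $c=\half\gamma\log\theta$. \qed

\appendix
\section{Proof of Lemma \ref{walk}}\label{s.walk}

Run the walk in continuous time, attempting each of the four moves at rate $1$. This does not change its hitting distributions, and it makes the coordinates $x_t$ and $y_t$ independent. Let $T$ be the first time at which $y_t=a$. We show that $x_t$ is well spread out by time $n^2/4$, and that $T$ has a fair chance of exceeding this time. Both steps use the inequality $\sin u\ge2u/\pi$ on $[0,\pi/2]$.

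For $t\ge n^2/4$ and any $x$, Fourier inversion on the cycle gives
\begin{equation}\label{horizontal}
n\,\PP(x_t=x)=\sum_{-n/2<j\le n/2}e^{-4t\sin^2(\pi j/n)}\cos\frac{2\pi j(x-x_0)}{n}
\ \ge\ 1-2\sum_{j\ge1}e^{-4j^2}\ \ge\ \frac34 .
\end{equation}

Next put $\omega=\pi/(2a+1)$, $\lambda=2-2\cos\omega\le\omega^2$ and $f(y)=\cos(\omega(y+\half))$. Then
\[
f(y+1)+f(y-1)-2f(y)=-\lambda f(y),\qquad f(-1)=f(0),\qquad f(a)=0 .
\]
So $e^{\lambda(t\wedge T)}f(y_{t\wedge T})$ is a martingale, and since $f\le1$ we get $f(b)\le e^{\lambda t}\,\PP(T>t)$. Here
\[
f(b)=\sin\bigl(\omega(a-b)\bigr)\ge\frac{2(a-b)}{2a+1}\ge\frac{2(a-b)}{3n},
\qquad \frac{\lambda n^2}{4}\le\frac{\pi^2n^2}{16a^2}\le\frac{n^2}{a^2}.
\]
Therefore $\PP(T>n^2/4)\ge\frac43\kappa_{a,b}$. As $T$ is independent of the horizontal motion, \eqref{horizontal} gives
\[
\PP(x_T=x)\ge\frac{3}{4n}\,\PP(T>n^2/4)\ge\frac{\kappa_{a,b}}{n}. \tag*{$\square$}
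\]

\section*{Further directions}

\paragraph{Fluctuations.}
The authors of \cite{GLPP} ask for the order of the fluctuations of the interface. A more careful choice of $b$ in \eqref{tworows} gives an upper bound. Fix $\alpha$, let $n$ be large, and let $m\ge1$ be an integer. If $k/n+m\le a\le n$, then
\[
\sum_{b<a}(1-\rho_b)\ge m\qquad\text{and}\qquad\sum_{b<a}\frac1{a-b}\le1+\log n ,
\]
so some $b<a$ has $(a-b)(1-\rho_b)\ge m/(1+\log n)$. Since $a\ge\alpha n/2$, the bound \eqref{blue}, and with it \eqref{tail}, holds with
\[
a_0=\lceil k/n\rceil+m,\qquad \delta=\frac{e^{-4/\alpha^2}\,m}{2n(1+\log n)} .
\]
The same is true for the mirror chain, with $1-\alpha$ in place of $\alpha$. Take $m$ to be a large multiple of $\sqrt n\log n$. Then, with $\pi_n$-probability at least $1-1/n$, the interface lies within $C(\alpha)\sqrt n\log n$ rows of height $\alpha n$.

We do not expect this to be sharp, since for IDLA on the cylinder the fluctuations are at most logarithmic \cite{LS}. The fluctuations of competitive erosion are also the subject of a talk by Nicoletti \cite{N}. We have seen only its opening slides, and we claim no priority for the bound above.

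\paragraph{Other domains.}
Our argument relies on both walkers first entering each row with the same distribution. This is not automatic for the level lines of the planar domains in \cite{GP}. It would be interesting to know whether an approximate form of it is enough to shorten the proof there.

\begin{thebibliography}{9}

\bibitem{GLPP}
S.~Ganguly, L.~Levine, Y.~Peres and J.~Propp,
Formation of an interface by competitive erosion,
\emph{Probab. Theory Related Fields} \textbf{168} (2017), 455--509.
Numbering refers to the January 2015 version, arXiv:1501.03584.

\bibitem{GP}
S.~Ganguly and Y.~Peres,
Competitive erosion is conformally invariant,
arXiv:1503.06989.

\bibitem{LBG}
G.~F.~Lawler, M.~Bramson and D.~Griffeath,
Internal diffusion limited aggregation,
\emph{Ann. Probab.} \textbf{20} (1992), 2117--2140.

\bibitem{LS}
L.~Levine and V.~Silvestri,
How long does it take for Internal DLA to forget its initial profile?,
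arXiv:1801.08533.

\bibitem{N}
M.~Nicoletti,
Interface fluctuations in competitive erosion,
slides, 2022, \url{https://math.mit.edu/~mnicolet/erosion_talk.pdf}.

\end{thebibliography}

\end{document}
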